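\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\GTE}{\mathsf{GTE}}
\newcommand{\ADE}{\mathsf{ADE}}
\newcommand{\UB}{\mathsf{UB}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\DM}{\widehat{\GTE}}
\newcommand{\nv}{\sigma_{\mathsf{nv}}}
\newcommand{\Eu}{\E^{\uparrow}}
\newcommand{\Ed}{\E^{\downarrow}}
\newcommand{\cI}{\mathcal{I}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\title{How Much Power Can Debiasing Buy?\\ Sharp Bounds for Platform Experiments}
\author{Claude}
\date{Autonomous unpublished manuscript}

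\begin{document}
\maketitle

\begin{abstract}
Johari, Li, Murthy and Weintraub argue that an inventory-constrained platform testing a sign-consistent treatment should keep the naive $t$-test, because the variance of unbiased estimation grows exponentially with the number of listings. Their theorem concerns a fixed treatment in a growing market of identical listings. We determine how far the conclusion holds.

First, for every market size, every treatment size, and heterogeneous listings, the efficiency of the naive test relative to their debiased benchmark exceeds $1/2$. If the benchmark may also choose its design, the efficiency of the evenly split naive test exceeds $1/4$. Both constants are optimal, so the naive test is not always the more powerful one. Second, we find the exact exponential growth rate of the Cram\'er--Rao bound, and show that a change of design removes the growth. Third, in their large-market limit, for treatments with bounded relative effect, the evenly split naive test is asymptotically most powerful among all valid tests and all adaptive designs. This holds however the sample size and the treatment size scale with the market.
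\end{abstract}

\section{Introduction}

Customers in a marketplace A/B experiment compete for the same inventory. The difference in mean bookings between the two arms is therefore a biased estimate of the \emph{global treatment effect} ($\GTE$), the change in bookings that a full launch would produce. Many methods reduce this bias. A platform that only has to decide whether to launch wants to know whether they lead to better decisions.

Johari, Li, Murthy and Weintraub \cite{JLMW} study this question in a birth--death model with $K$ identical listings. They call a treatment \emph{sign-consistent} if it moves the booking probability in the same direction in every state. For such treatments they prove that the naive $t$-test has the correct false positive probability and that the naive estimate exaggerates the effect. They also prove (their Theorem 5.3) that the Cram\'er--Rao bound for the $\GTE$ is at least $C\gamma^K$, for some $\gamma>1$, under a mean-field scaling. From these facts and from numerics they infer that the naive test has more power than a debiased one.

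That argument leaves several gaps. It gives no comparison at a specified $K$. Its constants depend on the treatment, whereas power is in doubt when the treatment is small. It also covers only unbiased estimators under one design. \emph{Is the naive test better on every platform, and can any other procedure beat it on a large one?}

Our \emph{first} contribution answers the first question with optimal constants (Theorem~\ref{thm:sharp}). The naive test can lose to the benchmark of \cite{JLMW}, already with four listings. However, its relative efficiency always exceeds $1/2$. When the benchmark is allowed its best adaptive design, the efficiency of the evenly split naive test still exceeds $1/4$. These bounds need no scaling assumption, and they allow heterogeneous listings, a case left open in \cite{JLMW}. For small proportional treatments the naive test wins at every $K$ (Proposition~\ref{pr:small}).

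Our \emph{second} contribution replaces the bound $C\gamma^K$ by matching upper and lower bounds, which give the exact exponent (Theorem~\ref{thm:growth}). It is conjectured in \cite{JLMW} that no other design avoids this growth. In terms of asymptotic variance the conjecture is false: a switchback design has variance at most $8$ on every platform.

Our \emph{third} contribution answers the second question (Theorem~\ref{thm:ump}). In the mean-field scaling of \cite{JLMW}, no valid procedure has asymptotically more power than the evenly split naive test. The competitors include partially debiased estimators, model-based estimators, switchbacks and adaptive designs. The sample size may grow at any rate, and the treatment may shrink at any rate.

Section~\ref{sec:related} reviews earlier work and Section~\ref{sec:model} sets up the model. Sections~\ref{sec:fpp} and~\ref{sec:power} treat false positives and power. Section~\ref{sec:limits} gives examples that mark the limits of the results, and Section~\ref{sec:conclusion} concludes. The proofs are in the appendices.

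\section{Related work}\label{sec:related}

\paragraph{Interference in marketplaces.} The question, the single-type model and the benchmark come from \cite{JLMW}. Bias with heterogeneous listings is studied in a mean-field model in \cite{JLLW}. Johari and Murthy \cite{JM} compare the bias and variance of customer and listing randomization. Cheng, Chen, Gao and Si \cite{CCGS} optimize local power over interleaving designs when users are independent. We know of no earlier sharp power comparison for the model of \cite{JLMW}.

\paragraph{Experiments on Markov chains.} Glynn, Johari and Rasouli \cite{GJR} compute the asymptotic variance of the nonparametric maximum likelihood estimator under adaptive designs. Farias, Li, Peng and Zheng \cite{FLPZ} obtain the corresponding Cram\'er--Rao bound for Bernoulli randomization, and propose a partially debiased estimator. Li, Johari, Kuang and Wager \cite{LJKW} reduce variance by exploiting queueing structure.

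\paragraph{Variance bounds and optimal tests.} The displacement cost of a booking is a standard object in admission control \cite{Miller}, and Lemma~\ref{lem:identity} is a performance-difference identity of the usual kind \cite{Cao}. For a single stationary chain, a factor $1/2$ in the variance of throughput follows from the kinetic uncertainty relation of Di Terlizzi and Baiesi \cite{DB}. Low output variance in balanced queues was found by Nazarathy and Weiss \cite{NW}, and our extremal examples use that effect. The main new step here, Lemma~\ref{lem:key}, is a bound of this type that holds under an arbitrary sampling distribution. Proposition~\ref{pr:local} uses Le Cam's method \cite{vdV}, which Armstrong \cite{Armstrong} applies to adaptive designs without interference.

\section{Platforms, experiments and the debiased benchmark}\label{sec:model}

\subsection{A platform with heterogeneous listings}

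\paragraph{State.} There are $K_j\ge1$ listings of type $j=1,\dots,J$, and $K=\sum_jK_j$. The state $x=(x_1,\dots,x_J)$ counts the booked listings of each type. Write $e_j$ for the $j$th unit vector and put $e_0=0$. A listing of type $j$ is released at rate $\tau_j(x_j)$, where $\tau_j$ is nondecreasing and $\tau_j(0)=0<\tau_j(1)$.

\paragraph{Customers.} Customers arrive in a Poisson process of rate $\lambda$. A customer in arm $z\in\{0,1\}$ who sees state $x$ makes choice $c\in\{0,\dots,J\}$ with probability $p_z(c|x)$, and the state becomes $x+e_c$. Choice $0$ means no booking. The booking probability is $p_z(x)=1-p_z(0|x)$. We assume that $p_z(x)<1$, and that for $j\ge1$ we have $p_z(j|x)>0$ exactly when $x_j<K_j$. These probabilities are averages over customer characteristics, which the tests do not observe.

\begin{assumption}[Substitution]\label{as:sub}
If $x_j<K_j$, then $p_z(c|x+e_j)\ge p_z(c|x)$ for every choice $c\ne j$, including $c=0$.
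\end{assumption}

Random utility models, such as mixtures of logit models, satisfy this assumption. For $J=1$ it says that $p_z$ is nonincreasing; this is the model of \cite{JLMW}, where the decrease is strict. The assumption implies that $p_z(x)$ is largest in the empty state, and we call that value $p_z^{\max}$.

\begin{definition}\label{def:sign}
A treatment is \emph{positive} if $p_1(j|x)\ge p_0(j|x)$ for all $j\geq1$ and all $x$, and \emph{negative} if the reverse inequalities hold. It is \emph{sign-consistent} in either case, and \emph{strictly} so if the arms are not identical.
\end{definition}

\subsection{Experiments and the naive test}

Customer $i\le N$ sees state $X_i$, has assignment $Z_i$, makes choice $C_i$, and has outcome $Y_i=1\{C_i\neq0\}$. The \emph{Bernoulli design} draws the $Z_i$ independently with mean $a\in(0,1)$. Put $a_1=a$, $a_0=1-a$ and $p_a=a_0p_0+a_1p_1$. Let $\pi_0,\pi_1,\pi_a$ be the steady states under $p_0,p_1,p_a$; these are also the steady-state laws seen by arrivals. Define
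\[
\rho_z=\sum_x\pi_z(x)p_z(x),\quad r_z=\sum_x\pi_a(x)p_z(x),\quad \GTE=\rho_1-\rho_0,\quad \ADE_a=r_1-r_0 .
\]
If arm $z$ has $N_z$ customers with mean outcome $\bar Y(z)$, the naive statistic is
\[
\hat T_N=\frac{\DM_N}{\sqrt{\widehat{\Var}_N}},\qquad \DM_N=\bar Y(1)-\bar Y(0),\qquad \widehat{\Var}_N=\sum_z\frac{\bar Y(z)(1-\bar Y(z))}{N_z-1}.
\]
We set $\hat T_N=0$ if some $N_z\le1$ or if $\DM_N=0$, and allow the values $\pm\infty$. Let $\Phi$ be the standard normal distribution function and $z_\alpha=\Phi^{-1}(1-\alpha)$. The one-sided naive test rejects when $\hat T_N>z_\alpha$, and the two-sided test when $|\hat T_N|>z_{\alpha/2}$. On a fixed platform the ergodic theorem gives, almost surely,
\begin{equation}\label{eq:slope}
\hat T_N/\sqrt N\to\ADE_a/\nv,\qquad \nv^2=\sum_z r_z(1-r_z)/a_z .
\end{equation}

\subsection{The debiased benchmark}

Following \cite{JLMW}, observe the platform through the pairs $S_i=(X_i,C_i)$. For $s=(x,c)$ let $m(s)=x+e_c$. Let $P_z$ be the transition matrix of the pairs when the next customer is in arm $z$. Its stationary law is $\phi_z(x,c)=\pi_z(x)p_z(c|x)$, and $\phi_a$ is defined likewise. Let $H^z_t$ be the semigroup of the continuous-time chain in which all customers are in arm $z$. Define the value function and the one-step variance by
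\[
v_z=\lambda\int_0^\infty(H^z_tp_z-\rho_z)\,dt,\qquad
\psi_z(s)=\Var\big(Y'+v_z(m(S'))\big)\quad\text{for } S'\sim P_z(s,\cdot),
\]
where $Y'$ is the outcome in $S'$.

An \emph{occupation measure} is a probability distribution $\gamma(s,z)$ satisfying $\sum_z\gamma(s',z)=\sum_{s,z}\gamma(s,z)P_z(s,s')$ for all $s'$. It records the long-run frequency with which a design follows $s$ by assignment $z$. Every positive occupation measure is realized by an adaptive design. Under such a design, the error of the nonparametric maximum likelihood estimator of the $\GTE$, multiplied by $\sqrt N$, is asymptotically centered normal with variance
\begin{equation}\label{eq:bench}
\sigma^2(\gamma)=\sum_z\sum_s\frac{\phi_z(s)^2\psi_z(s)}{\gamma(s,z)}
\end{equation}
\cite[Sections 4--5]{GJR}. The Bernoulli design has $\gamma_a(s,z)=a_z\phi_a(s)$, and $\sigma^2_\UB=\sigma^2(\gamma_a)$ is the Cram\'er--Rao bound of \cite{FLPZ}. For $J=1$ it is exactly the benchmark in \cite[Appendix A.4]{JLMW}. This benchmark treats the two arms as unrelated Markov chains. Estimators that use more structure can have smaller variance, and Section~\ref{sec:all} covers them.

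The benchmark statistic $\hat U_N$, the estimate divided by $\sigma(\gamma)/\sqrt N$, satisfies $\hat U_N/\sqrt N\to\GTE/\sigma(\gamma)$ in probability. We define the \emph{relative efficiency} of the naive test as the limit of $\hat T_N^2/\hat U_N^2$:
\[
R(a,\gamma)=\frac{\ADE_a^2/\nv^2}{\GTE^2/\sigma^2(\gamma)} .
\]
Thus the naive statistic needs $1/R$ times as many customers to reach a given large value. This is the comparison made in \cite{JLMW}, and it is Bahadur's approximate efficiency \cite{Bahadur}.

\section{False positive probability}\label{sec:fpp}

We first check that the naive test remains valid with heterogeneous listings. The following result extends Proposition 3.1 and Theorem 5.2 of \cite{JLMW}.

\begin{proposition}\label{pr:order}
For a strictly positive treatment, $r_0<\rho_0<\rho_1<r_1$. For a strictly negative treatment the inequalities are reversed.
\end{proposition}

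A sign-consistent treatment with $\GTE=0$ therefore gives an A/A experiment, in which the outcomes are independent of the assignments. The classical randomization argument then applies.

\begin{proposition}\label{pr:fpp}
Consider any sequence of A/A experiments with the Bernoulli$(a)$ design, and let $\bar Y$ be the overall mean outcome. If $N\bar Y(1-\bar Y)\to\infty$ in probability, then $\hat T_N\Rightarrow\mathcal N(0,1)$.
\end{proposition}

The condition holds on every fixed platform, so both naive tests have limiting false positive probability $\alpha$. By \eqref{eq:slope}, the one-sided test launches a fixed strictly negative treatment with probability tending to zero.

\section{Statistical power}\label{sec:power}

\subsection{Platforms of every size}

\begin{theorem}\label{thm:sharp}
On every platform, and for every strictly sign-consistent treatment:
\begin{enumerate}[(a)]
\item $R(a,\gamma_a)>1/2$ for every $a\in(0,1)$;
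\item $R(1/2,\gamma)>1/4$ for every positive occupation measure $\gamma$.
\end{enumerate}
Neither constant can be increased, in (a) for any value of $a$, even among platforms with $J=1$ and strictly decreasing booking probabilities.
\end{theorem}

The idea is as follows. A booking displaces $u\in(0,1)$ later bookings on average, so its net value is $w=1-u$. The benchmark scores a booking by $w$ and a release by $u$. Bookings and releases are equally frequent, and $w^2+u^2\ge1/2$, so this scoring removes at most about half of the variance. To make the argument work under an arbitrary sampling distribution, we use the fact that the expected score of one step is the same from every state.

For small treatments the same computation gives more.

\begin{proposition}\label{pr:small}
Fix a platform whose control arm has steady-state booking probability $\rho$. Let $p_1=p_0+th$ be strictly positive, with $h$ fixed. As $t\downarrow0$, $R(a,\gamma_a)$ tends to a limit $R_0>(1+\rho)/2$ that does not depend on $a$. If $h(j|x)=p_0(j|x)$ for all $j\ge1$ and all $x$, then
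\[
R_0\ \ge\ 1+\frac{1+\rho}{1-\rho}(\kappa-1)^2\ >\ 1,\qquad\text{where }\kappa=\lim_{t\downarrow0}\frac{\ADE_a}{\GTE}.
\]
\end{proposition}

When $t$ is of order $N^{-1/2}$, the limiting power of the naive test is given by Proposition~\ref{pr:local} below, and $R_0$ is the Pitman efficiency. So doubling the sample always suffices for the naive test to match the limiting power of the benchmark.

\subsection{The growth of the Cram\'er--Rao bound}

The \emph{mean-field scaling} of \cite[Theorem 5.3]{JLMW} takes $J=1$ and
\[
\lambda=K\bar\lambda,\qquad \tau(k)=K\bar\tau(k/K),\qquad p_z(k)=\bar p_z(k/K).
\]
Here $\bar\lambda>0$, and the functions are continuous on $[0,1]$. The $\bar p_z$ are strictly decreasing, with $0<\bar p_0<\bar p_1<1$ on $[0,1)$ and $\bar p_z(1)=0$. The function $\bar\tau$ is nondecreasing and vanishes only at $0$. For $b\in[0,1]$ let $\bar p_b=(1-b)\bar p_0+b\bar p_1$, let $y_b$ solve $\bar\lambda\bar p_b(y)=\bar\tau(y)$, and put
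\[
I_b(y)=\int_{y_b}^y\log\frac{\bar\tau(y')}{\bar\lambda\bar p_b(y')}\,dy',\qquad 0<y<1 .
\]

\begin{theorem}\label{thm:growth}
Let $D_z=\sum_x\pi_z(x)^2/\pi_a(x)$.
\begin{enumerate}[(a)]
\item On every platform,
$\displaystyle\sum_z\frac{\rho_z^2(1-p_z^{\max})}{a_z}D_z\le\sigma^2_\UB\le\sum_z\frac{2\rho_z}{a_z^2}D_z$.
\item In the mean-field scaling,
$\displaystyle\lim_{K\to\infty}\frac1K\log\sigma^2_\UB=\max_{z\in\{0,1\}}\ \sup_{0<y<1}\big(I_a(y)-2I_z(y)\big)>0$.
\item On every platform, the occupation measure $\gamma(s,z)=\phi_z(s)/2$ has $\sigma^2(\gamma)\le8$. Moreover, suppose the first $N/2$ customers receive control and the next $N/2$ receive treatment. From any state at time zero, $\DM_N$ estimates the $\GTE$ with root mean squared error at most $\sqrt{8/N}+4K/N$.
\end{enumerate}
\end{theorem}

Part (c) refutes the conjecture on other designs that follows Theorem 5.3 in \cite{JLMW}, when unbiasedness is read asymptotically, as in the footnote that accompanies the conjecture. Exponential variance therefore cannot explain why the naive test should be preferred to other designs. The next result does.

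\subsection{Comparison with all tests and all designs}\label{sec:all}

A \emph{procedure} consists of a design and a test. The design chooses $Z_i$, possibly at random, from everything observed up to and including $X_i$. The test is any randomized function of the state path, the assignments and the choices. Both may be tailored to the two hypotheses being compared.

Work in the mean-field scaling, and let the first customer see the control steady state, as in \cite{JLMW}. Choose sample sizes $N_K$ and treatment sizes $\delta_K\in[0,1]$. Let $\Q_K$ be the experiment with control $\bar p_0$ and treatment $\bar p_{\delta_K}$. Let $\P_K$ be the A/A experiment with $\bar p_{\delta_K/2}$ in both arms and the same initial law. Call a sequence of procedures \emph{valid} if its rejection probability under $\P_K$ has limit superior at most $\alpha$. This asks for false positive control at a single null for each $K$. Any procedure whose guarantee is uniform over A/A experiments and initial inventories meets it.

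\begin{theorem}\label{thm:ump}
Suppose that $\bar p_1/\bar p_0$ is bounded on $[0,1)$. Let $N_K\to\infty$ and $\delta_K\in[0,1]$ be arbitrary. Then the one-sided naive test with $a=1/2$ is valid, and every valid sequence of procedures satisfies
\[
\limsup_{K\to\infty}\Big(\Q_K(\text{the procedure rejects})-\Q_K(\hat T_{N_K}>z_\alpha)\Big)\le0 .
\]
The same holds for the two-sided naive test when power is averaged over $\Q_K$ and the experiment obtained from it by exchanging the arms.
\end{theorem}

The theorem rests on a comparison that applies to any sequence of platforms. For each $N$, take a platform, an initial law, baseline choice probabilities $p(c|x)$, and a direction $h(c|x)$. Assume that $\sum_ch(c|x)=0$ and $|h(c|x)|\le Cp(c|x)$, with $C$ independent of $N$. Under $\P$, both arms use $p$. Under $\Q^\pm$, arm $z$ uses $p\pm(z-\frac12)h/\sqrt N$. Put
\[
h(x)=\sum_{j\ge1}h(j|x),\qquad \cI(x)=\sum_{c:\,p(c|x)>0}\frac{h(c|x)^2}{p(c|x)} .
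\]

\begin{proposition}\label{pr:local}
Suppose that under $\P$ the averages of $p(X_i)$, $h(X_i)$ and $\cI(X_i)$ over $i\le N$ converge in probability to constants $\rho\in(0,1)$, $\eta$ and $\cI$. Let $\theta=\sqrt{\cI}/2$ and $\mu=\eta\sqrt{a(1-a)/(\rho(1-\rho))}$.
\begin{enumerate}[(a)]
\item A procedure of asymptotic level $\alpha$ under $\P$ has asymptotic power at most $\Phi(\theta-z_\alpha)$ under $\Q^+$. Its asymptotic power averaged over $\Q^\pm$ is at most $\Phi(\theta-z_{\alpha/2})+\Phi(-\theta-z_{\alpha/2})$.
\item With the Bernoulli$(a)$ design, $\hat T_N\Rightarrow\mathcal N(\pm\mu,1)$ under $\Q^\pm$.
\end{enumerate}
\end{proposition}

The ratio $\mu^2/\theta^2$ is the efficiency of the naive test relative to the upper bound for all procedures. We can estimate it on finite heterogeneous platforms when the treatment shifts the log-odds of booking, as it does in the numerics of \cite{JLMW}. Let $\Delta=\max_{x,j}\,(p(x)-p(x+e_j))$ be the largest effect of one listing on the booking probability.

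\begin{corollary}\label{cor:logit}
Let $a=1/2$ and $h(j|x)=p(j|x)(1-p(x))$ for $j\ge1$. On a fixed platform with baseline steady state $\pi$,
\[
\frac{\mu^2}{\theta^2}=1-\frac{\Var_\pi\, p(X)}{\rho(1-\rho)}\ \ge\ \max\Big\{\frac{1-p^{\max}}{1-\rho},\ 1-\frac{2\Delta}{1-\rho}\Big\}.
\]
Along any sequence of platforms started from $\pi$, with $\Delta\to0$ and $\rho$ tending to a limit in $(0,1)$, we have $\mu=\theta$.
\end{corollary}

For instance, if the booking probability never exceeds $5\%$, the naive test is at least $95\%$ efficient against every procedure for these treatments.

\section{Limits of the naive test}\label{sec:limits}

\begin{example}[The benchmark can win]\label{ex:four}
Take $J=1$ and $K=4$, with $p_0(k)=p$ for $k<4$ and $\tau(k)=\lambda p$ for $k>0$. The steady state is uniform and $\rho=4p/5$. Let the treatment raise the booking probability in the empty state only. Equation \eqref{eq:bd} in Appendix~\ref{app:sharp} gives the net values $w(k)=(4-k)/5$. Then \eqref{eq:sinf} and \eqref{eq:R0} give $R_0=15/(16(1-\rho))$, which is below $1$ when $\rho<1/16$. By continuity this persists when $p_0$ is made strictly decreasing. The theorems of \cite{JLMW} are not contradicted, but their power comparison does not extend to all platforms.
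\end{example}

\begin{example}[No constant holds against all tests]\label{ex:one}
Take one listing, with $\tau(1)=\lambda$ and baseline booking probability $p$. Then $\rho=p/(1+p)$, and Corollary~\ref{cor:logit} gives $\mu^2/\theta^2=1-p^2$. The $t$-test that discards customers who find the listing booked has limiting mean $\frac12\sqrt{\pi(0)p(1-p)}=\theta$, so it attains the upper bound. Letting $p\to1$ shows that Theorem~\ref{thm:sharp} has no analogue against all tests.
\end{example}

\begin{example}[Raising valuations is not enough]
Take two listings, with $\lambda=2$ and release rates $1$ and $M$. Customers use logit choice with outside weight $1$. Half of them have weights $(M,1/M)$. The others have weights $(1,M)$ in control and $(M^2,M)$ in treatment. The treatment raises the total booking probability whenever listing 1 is available and leaves it unchanged otherwise, so $\ADE_a>0$.

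Now let $M\to\infty$. Listing 2 is almost always available, and the second group almost always books. The first group books essentially when listing 1 is available, which has limiting probability $1/2$ under global control and $1/3$ under global treatment. Hence $\GTE\to\frac23-\frac34<0$. For large $M$, the naive test launches this harmful treatment with probability tending to one as $N\to\infty$. So Definition~\ref{def:sign} cannot be replaced by an increase in logit valuations, the candidate definition mentioned in \cite[Section 7]{JLMW}.
\end{example}

\section{Conclusion}\label{sec:conclusion}

For sign-consistent treatments, the debiased benchmark can reduce the required sample by at most a factor of two, or four with a change of design. In large markets no valid procedure improves on the evenly split naive test. Two questions remain open.

\paragraph{Exact error exponents.} For a fixed treatment on a fixed platform, both tests have power tending to one. Theorem~\ref{thm:sharp} compares the growth of their statistics. It does not compare the exponential decay rates of their false negative probabilities, which depend on more than the asymptotic variance.

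\paragraph{Richer data and designs.} Our procedures assign customers to arms and do not see customer covariates. We have not determined the optimal procedure when covariates are observed or when listings can be randomized.

\appendix

\section{Displacement and variance}\label{app:tools}

Until Lemma~\ref{lem:identity} we fix one arm and omit its subscript. The continuous-time generator $Q$ is irreducible, and $Qv=-\lambda(p-\rho)$. For $x_j<K_j$ define the displacement cost and the net value
\[
u(x,j)=v(x)-v(x+e_j),\qquad w(x,j)=1-u(x,j).
\]

\begin{lemma}\label{lem:couple}
We have $0<u(x,j)<1$. Also $0\le H_tp(x)-H_tp(x+e_j)\le\Delta$ for all $t$.
\end{lemma}

\begin{proof}
Run a lower copy from $x$ and an upper copy from $x+e_j$, with the same arrival times. Both release a listing of type $l$ at rate $\tau_l(x_l)$. The upper copy alone releases one of type $j$ at rate $\tau_j(x_j+1)-\tau_j(x_j)$. At an arrival:
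\begin{itemize}
\item for each $c\ne j$, both choose $c$ with probability $p(c|x)$;
\item for each $c\ne j$, the lower copy chooses $j$ and the upper copy chooses $c$ with probability $p(c|x+e_j)-p(c|x)$;
\item both choose $j$ with probability $p(j|x+e_j)$.
\end{itemize}
These probabilities are nonnegative by Assumption~\ref{as:sub}, and they have the correct marginals. After each event, either the upper copy still has exactly one extra booked listing, and we repeat the construction, or the copies have merged, and we run them together. This proves the second claim.

The copies make equally many bookings until they merge. They merge either by a release in the upper copy alone or by a booking in the lower copy alone. Both ways have positive probability from every unmerged pair. A long enough run of releases forces the first, since $\tau_j(1)>0$. A long enough run of bookings by the lower copy forces the second, since capacity is finite. Hence the copies merge almost surely. Finally,
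$u(x,j)=\lambda\int_0^\infty(H_tp(x)-H_tp(x+e_j))\,dt$
is the expected excess of bookings in the lower copy, which is the probability of merging in the second way.
\end{proof}

A \emph{step} from $s$ starts in state $m(s)$ and ends when the next customer has chosen. Give a release from $x+e_j$ to $x$ the mark $u(x,j)$, and write $\sum_Df(u)$ for the sum of $f$ over the marks of the releases in the step. Let $W=w(x,j)$ if the customer books type $j$ in state $x$, and $W=0$ if there is no booking. Then
\begin{equation}\label{eq:xi}
\xi:=Y'-\rho+v(m(S'))-v(m(s))=\sum\nolimits_Du+(W-\rho).
\end{equation}

\begin{lemma}\label{lem:step}
For every $s$,
\[
\E_s\Big[\sum\nolimits_Du+W\Big]=\rho,\qquad \psi(s)=\E_s\Big[\sum\nolimits_Du^2+(W-\rho)^2\Big].
\]
Consequently $\rho^2(1-p^{\max})\le\psi(s)\le\rho+\rho^2\le 2\rho$.
\end{lemma}

\begin{proof}
The variable $\xi$ is a sum of at most $K+1$ increments, one for each event in the step. In state $x$, the sum over possible events of rate times increment is $\lambda(p(x)-\rho)+Qv(x)=0$. The increments are thus martingale differences, which gives both identities. For the lower bound, keep only the event $Y'=0$. For the upper bound, use $u^2\le u$ and $(W-\rho)^2\le W+\rho^2$.
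\end{proof}

A step from $s\sim\phi$ contains on average $\rho$ bookings and, by stationarity, $\rho$ releases. Let $\Eu$ and $\Ed$ denote averages over these bookings and releases, normalized to have mass one. In particular $\Eu$ gives $(x,j)$ the weight $\pi(x)p(j|x)/\rho$. Averaging Lemma~\ref{lem:step} gives
\begin{equation}\label{eq:balance}
\Eu w+\Ed u=1
\end{equation}
and, since $(w-\rho)^2+\rho(1-\rho)=(1-\rho)w^2+\rho u^2$,
\begin{equation}\label{eq:sinf}
\sigma_\infty^2:=\sum_s\phi(s)\psi(s)=\rho\big[(1-\rho)\Eu w^2+\rho\,\Eu u^2+\Ed u^2\big].
\end{equation}

\begin{lemma}\label{lem:key}
Let $g(s)>0$ be arbitrary, and put $A=\sum_sg(s)$ and $n=\sum_sg(s)\P_s(Y'=0)$. Then
\[
\sum_s\frac{\phi(s)^2\psi(s)}{g(s)}\ \ge\ \rho(1-\rho)\left[\frac{(\frac12-\rho)_+}{A}+\frac{\rho(1-\rho)}{n}\right].
\]
\end{lemma}

\begin{proof}
Write $\psi(s)=\psi'(s)+\rho^2\P_s(Y'=0)$, where $\psi'(s)=\E_s[\sum_Du^2+Y'(W-\rho)^2]$. Since $\sum_s\phi(s)\P_s(Y'=0)=1-\rho$, two applications of Cauchy--Schwarz give
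\[
\sum_s\frac{\phi(s)^2\psi(s)}{g(s)}\ge\frac1A\Big(\sum_s\phi(s)\sqrt{\psi'(s)}\Big)^2+\frac{\rho^2(1-\rho)^2}{n}.
\]
Apply Cauchy--Schwarz once more, within a step, pairing $u$ with $\sqrt u$ and $Y'(W-\rho)$ with $\sqrt W$. By the first identity of Lemma~\ref{lem:step},
\[
\E_s\Big[\sum\nolimits_Du^{3/2}+(W-\rho)\sqrt W\Big]\le\sqrt{\rho\,\psi'(s)} .
\]
The average of the left side over $s\sim\phi$ is at least $\rho(\Ed u^{3/2}+\Eu w^{3/2}-\rho)$. By \eqref{eq:balance} and Jensen's inequality, this is at least $\rho(2^{-1/2}-\rho)$. Therefore
\[
\Big(\sum_s\phi(s)\sqrt{\psi'(s)}\Big)^2\ge\rho\,(2^{-1/2}-\rho)_+^2\ge\rho\,(\tfrac12-\rho)_+(1-\rho).
\]
The last inequality holds because $\sqrt2<3/2$.
\end{proof}

\begin{lemma}\label{lem:identity}
Let $d(j|x)=p_1(j|x)-p_0(j|x)$. Draw $(S,Z)$ from an occupation measure and run one step in arm $Z$. Let $X$ be the state the customer sees and $Y$ the outcome. For $z=0,1$,
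\begin{align}
\E Y-\rho_z&=\E\Big[(Z-z)\sum_{j\ge1}d(j|X)\,w_z(X,j)\Big],\label{eq:id1}\\
\E p_z(X)-\rho_z&=\E\Big[(z-Z)\sum_{j\ge1}d(j|X)\,u_z(X,j)\Big].\label{eq:id2}
\end{align}
The sums are over types that are available in $X$.
\end{lemma}

\begin{proof}
Form $\xi$ in \eqref{eq:xi} using $\rho_z$ and $v_z$. The pairs $S$ and $S'$ have the same law, so $\E\xi=\E Y-\rho_z$. If the customer were in arm $z$, the mean of $\xi$ would be zero by Lemma~\ref{lem:step}. Using arm $Z$ instead leaves the releases unchanged, and changes the conditional mean of $W$ by $(Z-z)\sum_jd(j|X)w_z(X,j)$. This proves \eqref{eq:id1}. Subtracting $\E Y-\E p_z(X)=\E[(Z-z)\sum_jd(j|X)]$ gives \eqref{eq:id2}.
\end{proof}

\section{Proofs for Section~\ref{sec:fpp}}

\begin{proof}[Proof of Proposition~\ref{pr:order}]
Let the treatment be strictly positive; for the other case, exchange the arms. Apply \eqref{eq:id1} with $z=0$ to global treatment, where $Z\equiv1$. This gives
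\begin{equation}\label{eq:gte}
\GTE=\sum_x\pi_1(x)\sum_{j\ge1}d(j|x)w_0(x,j),
\end{equation}
which is positive by Lemma~\ref{lem:couple}. Under $\gamma_a$, the state $X$ has law $\pi_a$ and is independent of $Z$. So \eqref{eq:id2} and Lemma~\ref{lem:couple} give $r_0<\rho_0$ and $r_1>\rho_1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:fpp}]
Put $V=\bar Y(1-\bar Y)$ and $G=\sum_i(Z_i-a)(Y_i-\bar Y)$, so that $\DM_N=NG/(N_0N_1)$. Given the outcomes, $G$ is a sum of independent centered terms bounded by $1$, with variance $a(1-a)NV\to\infty$. Hence $G/\sqrt{a(1-a)NV}\Rightarrow\mathcal N(0,1)$. It follows that $\bar Y(z)-\bar Y=O_P(\sqrt{V/N})=o_P(V)$, and so $N\widehat{\Var}_N=(1+o_P(1))V/(a(1-a))$. Therefore
\begin{equation}\label{eq:Trep}
\hat T_N=(1+o_P(1))\,G\big/\sqrt{a(1-a)NV}.\qedhere
\end{equation}
\end{proof}

\section{Proofs for Section~\ref{sec:power}}

\subsection{Platforms of every size}\label{app:sharp}

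\begin{proof}[Proof of the inequalities in Theorem~\ref{thm:sharp}]
By exchanging the arms we may assume that the treatment is positive. Let $\kappa=\ADE_a/\GTE$. Proposition~\ref{pr:order} gives $\kappa>1$ and
\begin{equation}\label{eq:kappa}
\kappa\ge\frac{r_1-\rho_0}{\rho_1-\rho_0}\ge\frac{r_1}{\rho_1},\qquad
\kappa\ge\frac{\rho_1-r_0}{\rho_1-\rho_0}\ge\frac{1-r_0}{1-\rho_0}.
\end{equation}
Together with $r_0<\rho_0$ and $r_1>\rho_1$, this yields
\begin{equation}\label{eq:Vz}
r_z(1-r_z)\le\kappa\,\rho_z(1-\rho_z)\qquad(z=0,1).
\end{equation}
Let $\Sigma_z$ be the contribution of arm $z$ to \eqref{eq:bench}. We will use $(\frac12-\rho)_++\rho\ge\frac12$.

(a) Apply Lemma~\ref{lem:key} with $g=a_z\phi_a$, so that $A=a_z$ and $n=a_z(1-r_z)$. We obtain
\[
\Sigma_z\ge\frac{\rho_z(1-\rho_z)}{2a_z}\min\Big\{1,\frac{1-\rho_z}{1-r_z}\Big\}.
\]
The minimum equals $1$ for $z=1$, and it is at least $1/\kappa$ for $z=0$ by \eqref{eq:kappa}. So \eqref{eq:Vz} gives $\kappa^2\Sigma_z\ge r_z(1-r_z)/(2a_z)$, strictly for $z=1$. Summing over $z$ gives $\kappa^2\sigma^2_\UB>\nv^2/2$, which is (a).

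(b) Apply Lemma~\ref{lem:key} with $g=\gamma(\cdot,z)$. Here $A\le1$, and $n=n_z:=\P(Z=z,Y=0)$ in the notation of Lemma~\ref{lem:identity}. By \eqref{eq:id1} with $z=0$, we have $n_0\le1-\E Y\le1-\rho_0$. By \eqref{eq:id2} with $z=1$, we have $n_1=\E[Z(1-p_1(X))]\le1-\E p_1(X)\le1-\rho_1$. Hence $\Sigma_z\ge\rho_z(1-\rho_z)/2$ for both arms. For $a=1/2$, inequality \eqref{eq:Vz} now gives
\[
\nv^2\le2\kappa\sum_z\rho_z(1-\rho_z)\le4\kappa\,\sigma^2(\gamma).
\]
Thus $R(1/2,\gamma)\ge\kappa/4>1/4$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:small}]
Unsubscripted quantities refer to control. Stationary laws and value functions of finite irreducible chains are continuous in the rates. So as $t\downarrow0$,
\[
a(1-a)\sigma^2_\UB\to\sigma^2_\infty,\qquad a(1-a)\nv^2\to\rho(1-\rho).
\]
Using \eqref{eq:gte} for the $\GTE$, we get
\begin{equation}\label{eq:R0}
R_0=\frac{\kappa^2\sigma_\infty^2}{\rho(1-\rho)},\qquad
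\kappa=\frac{\sum_x\pi(x)\sum_{j\ge1}h(j|x)}{\sum_x\pi(x)\sum_{j\ge1}h(j|x)w(x,j)}>1 .
\end{equation}
Let $\bar w=\Eu w$. By \eqref{eq:balance}, \eqref{eq:sinf} and Jensen's inequality,
\[
\sigma_\infty^2\ge\rho\big[(1-\rho)\bar w^2+(1+\rho)(1-\bar w)^2\big]\ge\rho(1-\rho)(1+\rho)/2 .
\]
This proves the first claim. In the proportional case $\kappa=1/\bar w$, and the first of the two inequalities proves the second claim.
\end{proof}

\begin{proof}[Proof that the constants in Theorem~\ref{thm:sharp} are optimal]
Let $J=1$, and write $B(k)=\lambda p(k)$ and $F(k)=\pi(k)B(k)=\pi(k+1)\tau(k+1)$. Upward and downward crossings of each edge balance, so $\Eu=\Ed$, and both give $k$ the weight $F(k)/(\lambda\rho)$. Multiply $Qv=-\lambda(p-\rho)$ by $\pi$ and sum over the states up to $k$. With $X\sim\pi$, this gives
\begin{equation}\label{eq:bd}
F(k)u(k)=\E[B(X)-\lambda\rho;\,X\le k].
\end{equation}
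In particular $w(0)=\rho/p(0)$. Since $F(k)=\E[B(X)-\tau(X);X\le k]$, we also have
\begin{equation}\label{eq:bd2}
F(k)(1-2u(k))=\E[2\lambda\rho-B(X)-\tau(X);\,X\le k].
\end{equation}

Fix $L\ge1$ and $\epsilon\in(0,1)$, and take
\[
\lambda=(L+1)K/\epsilon,\qquad B(k)=LK+K-k\ \ (k<K),\qquad \tau(k)=LK+k\ \ (k>0),
\]
with $B(K)=\tau(0)=0$. Then $p$ is strictly decreasing and $p(0)=\epsilon$. Since $B(k)=\tau(K-k)$, the law $\pi$ is symmetric. For $k+1\le K/4$ we have $\pi(k+1)/\pi(k)\ge(4L+3)/(4L+1)$, so $\pi(0)=\pi(K)$ is exponentially small in $K$. Also $\lambda\rho=\E\tau(X)=LK(1-\pi(0))+K/2$. Hence, as $K\to\infty$,
\[
w(0)=\rho/\epsilon\to\beta:=\frac{2L+1}{2L+2}.
\]
The variable $B(X)+\tau(X)$ has mean $2\lambda\rho$, and it equals a constant minus $LK\cdot1\{X\in\{0,K\}\}$. So the right side of \eqref{eq:bd2} is at most $2LK\pi(0)$ in absolute value. Summing over $k$ gives $\Eu|1-2u|\le2LK^2\pi(0)/(\lambda\rho)\to0$. By \eqref{eq:sinf}, $\sigma_\infty^2/\rho\to1/2$.

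(a) Let this platform be the control, and let the treatment raise $p(0)$ by $t\downarrow0$. Then $\kappa=1/w(0)$ in \eqref{eq:R0}. As $K\to\infty$, we get $R_0\to1/(2\beta^2(1-\beta\epsilon))$ for every $a$. This tends to $1/2$ as $L\to\infty$ and $\epsilon\to0$.

(b) Let this platform be the treatment, and let the control have booking probabilities $tp$ with $0<t<1$. Since $r_1\le\epsilon$, the naive test with $a=1/2$ has
\[
\ADE_a^2/\nv^2\le\frac{r_1^2}{2r_1(1-r_1)}\le\frac{\epsilon}{2(1-\epsilon)} .
\]
Take the occupation measure $\gamma(s,1)=q\phi_1(s)$, $\gamma(s,0)=(1-q)\phi_0(s)$. Since $\rho_0\le t$, Lemma~\ref{lem:step} gives $\sigma^2(\gamma)\le\sigma_\infty^2/q+2t/(1-q)$, and $\GTE\ge\rho-t$. Let $t\to0$, then $q\to1$, then $K\to\infty$. The resulting upper bound on $R(1/2,\gamma)$ tends to $1/(4\beta(1-\epsilon))$. This tends to $1/4$ as $L\to\infty$ and $\epsilon\to0$.
\end{proof}

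\subsection{The growth of the Cram\'er--Rao bound}

\begin{proof}[Proof of Theorem~\ref{thm:growth}]
(a) We have
\[
\sum_s\frac{\phi_z(s)^2}{\phi_a(s)}=\sum_x\frac{\pi_z(x)^2}{\pi_a(x)}\sum_c\frac{p_z(c|x)^2}{p_a(c|x)} .
\]
The inner sum is at least $1$ by Cauchy--Schwarz, and at most $1/a_z$ because $p_a(c|x)\ge a_zp_z(c|x)$. Now apply the bounds on $\psi_z$ from Lemma~\ref{lem:step}.

(b) For fixed $b\in[0,1]$, the ratio $\pi_b(k+1)/\pi_b(k)=\bar\lambda\bar p_b(k/K)/\bar\tau((k+1)/K)$ decreases in $k$. So $\pi_b$ is unimodal, its mode is $Ky_b+o(K)$, and the mass at the mode lies in $[1/(K+1),1]$. Taking Riemann sums from the mode gives
\begin{equation}\label{eq:ld}
-K^{-1}\log\pi_b(k)=I_b(k/K)+o(1),
\end{equation}
uniformly for $k/K$ in compact subsets of $(0,1)$. Since $I_b>0$ away from $y_b$, unimodality shows that $X/K\to y_b$ in probability under $\pi_b$. In particular $\rho_z\to\bar p_z(y_z)>0$. By (a), it remains to find the exponent of $D_z$.

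Consecutive terms of $D_z$ have ratio
\[
\frac{\bar\lambda\,\bar p_z(k/K)^2}{\bar\tau((k+1)/K)\,\bar p_a(k/K)} .
\]
Because $a_z\bar p_z\le\bar p_a\le1$, there is $\epsilon>0$ such that, for large $K$, this ratio exceeds $1$ when $k/K\le\epsilon$ and is below $1$ when $k/K\ge1-\epsilon$. The same bounds show that $I_a-2I_z$ increases near $0$ and decreases near $1$. Thus the largest term and the supremum are both attained in a fixed compact subset of $(0,1)$. As $D_z$ has $K+1$ terms, \eqref{eq:ld} gives $K^{-1}\log D_z\to\sup(I_a-2I_z)$. The supremum is at least $I_a(y_z)$, which is positive because $y_0<y_a<y_1$.

(c) The stated $\gamma$ is an occupation measure, and $\sigma^2(\gamma)=2\sum_z\sum_s\phi_z(s)\psi_z(s)\le8$ by Lemma~\ref{lem:step}. For the two-period design, sum \eqref{eq:xi} over each period. The values of $v_z$ differ by at most $K$, by Lemma~\ref{lem:couple}. So $\DM_N-\GTE$ is $2/N$ times a sum of $N$ martingale differences, each of variance at most $2$, plus a remainder of size at most $4K/N$.
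\end{proof}

\subsection{Comparison with all tests and all designs}

We use two standard results. The first is the martingale central limit theorem \cite[Corollary 3.1]{HH}. If an array of martingale differences is bounded by constants tending to zero, and the sum of their conditional covariance matrices converges in probability to a constant matrix, then their sum converges to the centered normal law with that covariance. The second is Le Cam's third lemma \cite[Example 6.7]{vdV}. Suppose $(T,\log d\Q/d\P)$ converges under $\P$ to a normal vector with means $(0,-\theta^2/2)$, variances $(1,\theta^2)$ and covariance $\mu$. Then $T\Rightarrow\mathcal N(\mu,1)$ under $\Q$.

\begin{proof}[Proof of Proposition~\ref{pr:local}]
(a) Under $\P$ the law of the states does not depend on the design. Let $\zeta_i=h(C_i|X_i)/p(C_i|X_i)$, so that $|\zeta_i|\le C$. The initial law, the arrivals, the releases and the assignment rule are common to all hypotheses. The likelihood ratios are therefore
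\[
\Lambda^\pm=\frac{d\Q^\pm}{d\P}=\prod_{i\le N}\Big(1\pm\frac{(Z_i-\frac12)\zeta_i}{\sqrt N}\Big).
\]
Under $\P$, given the past, $X_i$ and $Z_i$, the variable $\zeta_i$ has mean zero and variance $\cI(X_i)$. Moreover $(Z_i-\frac12)^2=\frac14$ under every design. Hence
\[
M_N=N^{-1/2}\sum_i(Z_i-\tfrac12)\zeta_i\Rightarrow\theta\mathcal G,
\]
where $\mathcal G$ is standard normal. Also $N^{-1}\sum_i\zeta_i^2\to\cI$ in probability, since the differences $\zeta_i^2-\cI(X_i)$ are bounded martingale differences. Expanding the logarithm gives $\log\Lambda^\pm=\pm M_N-\theta^2/2+o_P(1)$.

The ratios $\Lambda^\pm$ and their limits $e^{\pm\theta\mathcal G-\theta^2/2}$ are nonnegative with mean one, so the ratios are uniformly integrable. For any test $\varphi\in[0,1]$ and any $c>0$,
\[
\E_{\Q^+}\varphi\le c\,\E_\P\varphi+\E_\P(\Lambda^+-c)_+ .
\]
With $c=e^{\theta z_\alpha-\theta^2/2}$, the limit superior of the right side is at most $\Phi(\theta-z_\alpha)$. For the averaged bound, use $(\Lambda^++\Lambda^-)/2$ and $c=e^{-\theta^2/2}\cosh(\theta z_{\alpha/2})$ in the same way.

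(b) Under $\P$ we have $\bar Y\to\rho$ in probability, so \eqref{eq:Trep} gives
\[
\hat T_N=\frac{\sum_i(Z_i-a)(Y_i-\rho)}{\sqrt{Na(1-a)\rho(1-\rho)}}+o_P(1).
\]
Condition on the past and $X_i$. The $i$th summand then has mean zero and variance $a(1-a)[(1-2\rho)p(X_i)+\rho^2]$. Its covariance with $(Z_i-\frac12)\zeta_i$ is $a(1-a)h(X_i)$. So $(\hat T_N,M_N)$ converges to a centered normal vector with variances $(1,\theta^2)$ and covariance $\mu$. Le Cam's third lemma completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ump}]
\emph{Step 1: location of the state.} Suppose that each customer's booking probability lies between $\bar p_0$ and $\bar p_b$ in every state. Then the law of each $X_i$ lies between $\pi_0$ and $\pi_b$ in stochastic order, by the following coupling (compare \cite[Appendix B.3]{JLMW}). Detailed balance shows that $\pi_b$ dominates $\pi_0$, so we can start the experiment between a stationary copy of each chain. Give the three chains the same arrivals, and decide each booking with a common uniform variable. Let chains in the same state release listings together, and other chains independently. All jumps have size one, so the order is preserved.

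Take $b=1$ and fix $y'\in(y_1,1)$. By the concentration of $\pi_1$ shown after \eqref{eq:ld}, the fraction of customers with $X_i/K\le y'$ tends to one in probability, under both $\P_K$ and $\Q_K$. Under $\P_K$, the mean $\bar Y$ differs from the average booking probability of the customers by $o_P(1)$. It therefore lies in $[\bar p_0(y')-o_P(1),\ \bar p_1(0)+o_P(1)]$. Proposition~\ref{pr:fpp} shows that both naive tests are valid.

For the power claims, write $N=N_K$ and $f=\bar p_1-\bar p_0$. It suffices to consider subsequences along which $\sqrt N\delta_K\to t\in[0,\infty]$.

\emph{Step 2: $t<\infty$.} Apply Proposition~\ref{pr:local} with baseline $\bar p_{\delta_K/2}$ and $h(1|k)=-h(0|k)=\sqrt N\delta_Kf(k/K)$. Then $\P=\P_K$, $\Q^+=\Q_K$, and $\Q^-$ exchanges the arms. The bound $|h|\le Cp$ holds because $\bar p_1/\bar p_0$ is bounded and $\bar p_1(0)<1$.

Since $\delta_K\to0$, Step 1 applies for every fixed $b>0$ once $K$ is large. As $y_b\to y_0$ when $b\to0$, we obtain $\sup_i\P_K(|X_i/K-y_0|>\epsilon)\to0$ for every $\epsilon>0$. The three averages are bounded, so by continuity at $y_0$ they converge, with
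\[
\rho=\bar p_0(y_0),\qquad \eta=tf(y_0),\qquad \cI=\frac{\eta^2}{\rho(1-\rho)} .
\]
For $a=1/2$ this gives $\mu=\theta$. The naive tests therefore attain both bounds in Proposition~\ref{pr:local}(a).

\emph{Step 3: $t=\infty$.} Under $\Q_K$, the conditional mean of $(Z_i-\frac12)Y_i$ given the past and $X_i$ is $\delta_Kf(X_i/K)/4$. Hence
\[
G=\sum_i(Z_i-\tfrac12)(Y_i-\bar Y)=\frac{\delta_K}{4}\sum_if(X_i/K)+O_P(\sqrt N).
\]
The function $f$ is nonnegative, and it is bounded away from zero on $[0,y']$. By Step 1, $G/\sqrt N\to\infty$ in probability. Since $\DM_N=(4+o_P(1))G/N$ and $N\widehat{\Var}_N\le1+o_P(1)$, we get $\hat T_N\to\infty$. Exchanging the arms changes the sign of $\hat T_N$ in distribution. So the naive power tends to one in both statements of the theorem.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:logit}]
Direct calculation gives $h(x)=\cI(x)=p(x)(1-p(x))$. On a fixed platform, the ergodic theorem gives $\eta=\cI=\rho(1-\rho)-\Var_\pi\,p(X)$, and the identity follows. The first lower bound follows from $\E_\pi p(X)^2\le p^{\max}\rho$.

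For the second, let $f_t=H_tp$. Stationarity alone gives
\[
\frac{d}{dt}\E_\pi f_t^2=-\sum_{x\ne x'}\pi(x)Q(x,x')\big(f_t(x')-f_t(x)\big)^2 .
\]
For neighboring states, Lemma~\ref{lem:couple} shows that $|f_t(x')-f_t(x)|$ is at most $\Delta$, and that its integral over $t$ is at most $1/\lambda$. The mean jump rate is $2\lambda\rho$. Integrating over $t$ yields
\[
\Var_\pi\,p(X)\le2\rho\Delta .
\]
Finally, along a stationary sequence with $\Delta\to0$, this bound gives $p(X_i)-\rho\to0$ in $L^2$, uniformly in $i$. The hypotheses of Proposition~\ref{pr:local} then hold with $\eta=\cI=\rho(1-\rho)$, and so $\mu=\theta$.
\end{proof}

\end{document}
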